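\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage{natbib}
\setcitestyle{authoryear}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newcommand{\OPT}{\operatorname{OPT}}

\title{A Short Proof of the Bifactor Approximation for Location Routing with Vehicle and Facility Capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Location Routing asks which facilities to open and which vehicle tours to run from them.
For vehicles of capacity $\bar u$ and capacitated facilities, Carrasco Heine, Demleitner, and Matuschke showed how to compute a solution that overloads no facility by more than $\varepsilon\bar u$ and costs at most $4+2\alpha/\varepsilon$ times the optimum, where $\alpha$ is an approximation factor for Capacitated Facility Location.
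We give a short proof of this theorem with the same constants.
Once the demand is cut into clusters of size exactly $\varepsilon\bar u/2$, assigning clusters to facilities is an ordinary transportation problem.
The tree partitioning, the max-flow/min-cut argument, and the rounding procedure of the original proof all become unnecessary.
A separate variant also keeps every client of demand at most $\varepsilon\bar u$ on a single tour.
\end{abstract}

\section{Introduction}\label{sec:intro}

The value of a depot site depends on the tours that vehicles can run from it.
Location Routing therefore optimizes sites and tours together.
When both vehicles and facilities have limited capacity, the two limits pull in different directions: nearby clients should share a vehicle, but the facility next to them may have no room for the whole load.
\citet{CDM} showed that a small excess at each facility resolves this conflict at a constant factor in cost.
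This paper gives a simpler proof of their theorem.

\subsubsection*{Structure of this paper}
We first define the problem, review earlier work, and explain the simplification.
Section~\ref{sec:bounds} proves two known lower bounds, and Section~\ref{sec:algorithm} proves the theorem.
Section~\ref{sec:variant}, which the theorem does not depend on, treats the single-tour property.
Section~\ref{sec:conclusions} concludes.

\subsection{Formal Problem Definition}

An instance of \emph{Capacitated Location Routing} (CLR) has a set $F$ of facilities, a set $C$ of clients, a metric $c$ on $F\cup C$, and a vehicle capacity $\bar u>0$.
Facility $w$ has opening cost $f(w)\ge0$ and capacity $u(w)\in\mathbb Z_+$, and client $v$ has demand $d(v)\in\mathbb Z_+$.
Clients without demand can be deleted, so we assume $d(v)>0$.
A \emph{tour} $T$ leaves a facility $w_T$, visits some clients, and returns to $w_T$.
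It delivers a real amount $x_T(v)\ge0$ to each client $v$ it visits and nothing to the others.
We write $c(\cdot)$ for the length of a tour, path, or tree, and $f(A):=\sum_{w\in A}f(w)$.

A solution is a set $F'\subseteq F$ with a family $\mathcal T$ of tours such that
\begin{enumerate}
\item[(1)] $w_T\in F'$ for all $T\in\mathcal T$,
\item[(2)] $\sum_{T\in\mathcal T}x_T(v)=d(v)$ for all $v\in C$,
\item[(3)] $\sum_{v\in C}x_T(v)\le\bar u$ for all $T\in\mathcal T$,
\item[(4)] the \emph{load} $\sum_{T:w_T=w}\sum_{v\in C}x_T(v)$ of each $w\in F$ is at most $u(w)$.
\end{enumerate}
Its cost is $f(F')+\sum_{T\in\mathcal T}c(T)$.
We assume that a solution exists and denote the minimum cost by $\OPT$.
Since large demands can force exponentially many tours, identical tours are listed once, with their multiplicity.

\subsubsection*{Capacitated Facility Location (CFL)}
This problem has no vehicles.
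One chooses $F'\subseteq F$ and amounts $x(v,w)\ge0$, zero for $w\notin F'$, with $\sum_w x(v,w)=d(v)$ for all $v$ and $\sum_v x(v,w)\le u(w)$ for all $w$.
The cost is $f(F')+\sum_{v,w}c(v,w)x(v,w)$.

\subsection{Previous Results on Location Routing and Related Problems}

\subsubsection*{Facility Location}
Local search approximates CFL within $5+\delta$ for any fixed $\delta>0$ \citep{BGG}.
As in the original theorem, the CFL algorithm enters here only through its approximation factor $\alpha$.

\subsubsection*{Vehicle Routing}
Cutting a long route into pieces of equal demand goes back to \citet{HR}.
For several depots with limited fleets, \citet{LXXD} cut cycles in this way and assign the pieces to vehicles.
\citet{ZSX} find such an assignment by a minimum-cost $b$-matching, storing identical pieces with multiplicities.
These two procedures are the closest precedents of our algorithm.
They are used in algorithms whose running time is exponential in the number of depots.
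For their polynomial-time bifactor result, \citet{ZSX} invoke the theorem of \citet{CDM}.

\subsubsection*{Location Routing}
\citet{RS} introduced the combination of a tree bound with a facility-location bound, and \citet{HKM} carried it over to Location Routing with uncapacitated facilities.
\citet{ZXW} improved the factor in that setting, in part by cutting paths rooted at facilities.
For capacitated facilities, \citet{CDM} proved the theorem studied here.
Recently, \citet{ZX} obtained a $(20\cdot2^{33})$-approximation without any overload when $u(w)\ge\bar u$ for all $w$.
Their much longer argument uses the ellipsoid method and does not give the factor $4+2\alpha/\varepsilon$.

\subsection{Our Contribution}

The proof of \citet{CDM} has three main parts.
It preprocesses and partitions a spanning tree into clusters of size between $\varepsilon\bar u/2$ and $\varepsilon\bar u$, leaving at most one small remainder at each facility.
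It applies the max-flow/min-cut theorem to an auxiliary network to show that the remainders can stay at their facilities while the demand they displace is rerouted cheaply.
Finally, it rounds a fractional assignment of the unequal clusters by repeated augmentations.

The observation behind our proof is that clusters of size \emph{exactly} $q:=\varepsilon\bar u/2$ make all three parts unnecessary, with no loss in the constants.
\begin{itemize}
\item Such clusters are obtained by cutting a path at regular intervals.
Passing from trees to paths costs a factor of two, which is the factor that the original proof spends on rerouting.
\item A capacity becomes a number of clusters, $\lceil u(w)/q\rceil$, so the assignment LP has an integral optimum and there is nothing to round.
This uses half of the permitted overload $2q$.
\item The other half holds the remainder, so there is nothing to reroute.
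\end{itemize}
Apart from minimum spanning trees and the given CFL algorithm, the only tool is the integrality of the transportation problem.

The original algorithm has a further property that is not part of the theorem's statement: it never splits a client of demand at most $\varepsilon\bar u$.
Exact cuts may split such clients, so Section~\ref{sec:variant} gives a short separate argument that recovers this property with the same constants.

\section{Tree and Facility-Location Lower Bounds}\label{sec:bounds}

Both bounds originate with \citet{RS}.
We use them in the form given by \citet{HKM} and \citet{CDM}, and include proofs for completeness.

\subsection{Spanning Tree Lower Bound}

Add a node $r$ to $F\cup C$.
Join $r$ to each facility with weight $0$, each facility $w$ to each client $v$ with weight $c(v,w)+f(w)/2$, and any two clients $v,v'$ with weight $c(v,v')$.
Let $L'$ be the minimum weight of a spanning tree in this graph.

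\begin{lemma}\label{lem:tree}
In polynomial time one can find $F_1\subseteq F$ and disjoint trees $H_w$, $w\in F_1$, that cover all clients, such that $w$ is the only facility in $H_w$ and their total length $M:=\sum_{w\in F_1}c(H_w)$ satisfies $M+f(F_1)/2\le L'\le\OPT$.
\end{lemma}

\begin{proof}
Run Kruskal's algorithm, taking the edges at $r$ first.
Deleting $r$ leaves one tree $H_w$ for each facility $w$.
Let $F_1$ consist of the facilities whose tree contains a client.
Each such tree has an edge at its facility, which gives the first inequality.

In an optimal CLR solution, concatenate the tours of each open facility $w$ and shortcut them to a path that starts at $w$ and then visits only clients.
Its weight is at most the length of these tours plus $f(w)/2$.
These paths and the edges at $r$ connect all nodes, so $L'\le\OPT$.
\end{proof}

\subsection{Capacitated Facility Location Lower Bound}

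Let $\tilde L$ be the optimal cost of the CFL instance with the data $F,C,f,u,d$ and the metric $\tilde c:=2c/\bar u$.

\begin{lemma}\label{lem:cfl}
$\tilde L\le\OPT$.
\end{lemma}

\begin{proof}
Given an optimal CLR solution, open the same facilities and put $x(v,w):=\sum_{T:w_T=w}x_T(v)$.
This is feasible for CFL.
If $T$ visits $v$, then $2c(v,w_T)\le c(T)$.
Hence $T$ contributes $\sum_v\tilde c(v,w_T)x_T(v)\le c(T)\sum_v x_T(v)/\bar u\le c(T)$ to the cost.
\end{proof}

\section{Approximation Algorithm}\label{sec:algorithm}

\begin{theorem}[\citealp{CDM}]\label{thm:main}
Suppose that CFL has an $\alpha$-approximation algorithm.
Given a CLR instance and $\varepsilon\in(0,1]$, one can compute in polynomial time a set of facilities and a family of tours that satisfy \textup{(1)--(3)}, put a load of at most $u(w)+\varepsilon\bar u$ on each facility $w$, and cost at most $(4+2\alpha/\varepsilon)\OPT$.
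\end{theorem}

Set $q:=\varepsilon\bar u/2$, so that $c/q=\tilde c/\varepsilon$.
Compute the trees of Lemma~\ref{lem:tree} and an $\alpha$-approximate solution $(F_2,\tilde x)$ of the CFL instance above.
With $K:=\sum_{v,w}\tilde c(v,w)\tilde x(v,w)$, we have $f(F_2)+K\le\alpha\tilde L$.

\subsubsection*{Overview}
We open $F':=F_1\cup F_2$.
Step~1 cuts the demand of each tree into clusters of size $q$ and one smaller remainder.
Step~2 assigns the clusters of size $q$ to facilities in $F_2$.
Step~3 serves each of them from its assigned facility, and each remainder from the facility of its own tree.

\subsection{Step 1: Clustering}

A \emph{cluster} $S$ consists of amounts $d_S(v)\ge0$ for $v\in C$ and a tree $H_S$ containing every client with $d_S(v)>0$.
Its \emph{size} is $|S|:=\sum_v d_S(v)$.
Let $c(S,w)$ be the distance from facility $w$ to the nearest node of $H_S$.

\begin{lemma}\label{lem:cluster}
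The demand vector $d$ can be divided among a family $\mathcal S$ of clusters of size exactly $q$ and clusters $R_w$, $w\in F_1$, called \emph{remainders}, such that $|R_w|<q$ and the tree of $R_w$ contains $w$.
The trees of all these clusters have total length at most $2M$.
\end{lemma}

\begin{proof}
List the nodes of $H_w$ in depth-first order from $w$.
This gives a path $(w,v_1,\dots,v_k)$ of length at most $2c(H_w)$.
Lay intervals of lengths $d(v_1),\dots,d(v_k)$ end to end.
Starting at the far end, cut off pieces of length $q$ until less than $q$ remains (Figure~\ref{fig:cut}).
Each piece is a cluster $S$: the amount $d_S(v)$ is the length of its overlap with the interval of $v$, and $H_S$ is the subpath on the clients with positive overlap.
The possibly empty rest defines $R_w$ in the same way, with its subpath starting at $w$.
Consecutive subpaths share at most an end node, so no edge is used twice.
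\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[xscale=0.9]
\node[draw] at (-0.6,0.25) {$w$};
\foreach \a/\b/\i in {0/1.2/1, 1.2/3.6/2, 3.6/4.4/3, 4.4/9/4, 9/11/5}{
  \draw[fill=gray!20] (\a,0) rectangle (\b,0.5);
  \node at ({(\a+\b)/2},0.25) {$v_{\i}$};
}
\foreach \x in {2,5,8}{\draw[dashed,very thick] (\x,-0.6) -- (\x,1.1);}
\node at (1,0.85) {$<q$};
\foreach \x in {3.5,6.5,9.5}{\node at (\x,0.85) {$q$};}
\node at (0.9,-0.4) {\small $(w,v_1,v_2)$};
\node at (3.5,-0.4) {\small $(v_2,v_3,v_4)$};
\node at (6.5,-0.4) {\small $(v_4)$};
\node at (9.5,-0.4) {\small $(v_4,v_5)$};
\end{tikzpicture}
\caption{A remainder and three clusters of size $q$, with their subpaths. The width of each shaded box is the demand of its client.}
\label{fig:cut}
\end{figure}

\subsection{Step 2: Assignment}

We use the integrality of the transportation problem in the following textbook form \citep[Chapter~21]{Schrijver}.

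\begin{fact}\label{fact:transport}
Consider a bipartite graph with edge costs and a nonnegative integer at each node.
Call a nonnegative edge weighting feasible if the total weight at each node equals its integer on one side of the graph and is at most its integer on the other.
If a feasible weighting exists, then the minimum cost is attained by an integral one, which can be found in polynomial time.
\end{fact}

\begin{lemma}\label{lem:assign}
Each $S\in\mathcal S$ can be assigned to a facility $w_S\in F_2$ so that every $w$ receives at most $\lceil u(w)/q\rceil$ clusters and $\sum_{S\in\mathcal S}c(S,w_S)\le K/\varepsilon$.
\end{lemma}

\begin{proof}
Spread each cluster over the facilities in the proportions in which $\tilde x$ spreads its clients:
\[
y(S,w):=\frac1q\sum_{v\in C}d_S(v)\,\frac{\tilde x(v,w)}{d(v)}\qquad(S\in\mathcal S,\ w\in F_2).
\]
Then $\sum_w y(S,w)=|S|/q=1$.
Since $\sum_{S\in\mathcal S}d_S(v)\le d(v)$, and $c(S,w)\le c(v,w)$ whenever $d_S(v)>0$, we also have
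\begin{align*}
\sum_{S}y(S,w)&\le\frac1q\sum_v\tilde x(v,w)\le\left\lceil\frac{u(w)}q\right\rceil,\\
\sum_{S,w}c(S,w)\,y(S,w)&\le\frac1q\sum_{v,w}c(v,w)\,\tilde x(v,w)=\frac K\varepsilon .
\end{align*}
By Fact~\ref{fact:transport}, there is an integral $y\ge0$ with the same three properties.
It is the desired assignment.
\end{proof}

\subsection{Step 3: Constructing Tours}

To serve a cluster $S$ from a facility $w$, travel to the nearest node of $H_S$, traverse each edge of $H_S$ twice, and return, delivering the amounts $d_S$.
After shortcutting, this tour has length at most $2c(H_S)+2c(S,w)$.
Serve each $S\in\mathcal S$ from $w_S$ and each nonempty remainder $R_w$ from $w$.
Note that $c(R_w,w)=0$.

\subsubsection*{Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
All tours start in $F'$, together they deliver $d$, and each carries at most $q\le\bar u$.
The load of facility $w$ is at most
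\[
q\lceil u(w)/q\rceil+q\le u(w)+2q=u(w)+\varepsilon\bar u .
\]
By Lemmas~\ref{lem:cluster} and~\ref{lem:assign}, the tours have total length at most $4M+2K/\varepsilon$.
By Lemmas~\ref{lem:tree} and~\ref{lem:cfl}, the total cost is therefore at most
\begin{equation}\label{eq:cost}
\bigl(f(F_1)+4M\bigr)+\Bigl(f(F_2)+\frac2\varepsilon K\Bigr)
\le4L'+\frac{2\alpha}\varepsilon\tilde L
\le\Bigl(4+\frac{2\alpha}\varepsilon\Bigr)\OPT.\tag{$*$}
\end{equation}

For the running time, note that $\mathcal S$ has at most $2|C|$ distinct members.
Indeed, all pieces inside the interval of one client are identical, and every other piece has a boundary between two clients in its interior.
The distinct clusters and their multiplicities are found by dividing partial sums of the demands by $q$.
In Step~2, merge identical clusters into one node whose integer is their multiplicity.
Fact~\ref{fact:transport} then yields, in polynomial time, the number of copies sent to each facility.
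\end{proof}

Taking an optimal CFL solution in~\eqref{eq:cost} also gives the existence bound $4L'+2\tilde L/\varepsilon$ that \citet{CDM} state as a corollary.

\section{An Algorithm Variant with the Single-Tour Property}\label{sec:variant}

If small clients must not be split, we return to clusters of size between $q$ and $2q$ and to the plan of \citet{CDM}.
Their flow argument can be replaced by a direct exchange, and their rounding procedure by cutting a line into equal pieces, this time on the side of the facilities.
None of the three devices below is new.
The tree partition is standard \citep{RS,HKM}.
The exchange expresses the familiar fact that under metric costs, demand located at a supplier may be served there; see \citet[Lemma~1]{ZX} for a related statement on flows.
The slots are due to \citet{ST}.

\begin{theorem}\label{thm:single}
The guarantees of Theorem~\ref{thm:main} can be met while serving every client with $d(v)\le\varepsilon\bar u$ by a single tour, in time polynomial in the input size and in $N:=\sum_v\lceil d(v)/(\varepsilon\bar u)\rceil$.
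\end{theorem}

If all demands are at most $\varepsilon\bar u$, then $N=|C|$.
The original algorithm depends on $N$ in the same way, as it creates $N$ client nodes.

\begin{proof}
\emph{Clustering.}
Divide each client with $d(v)\ge q$ into $\lceil d(v)/(2q)\rceil$ equal parts.
Each part has size in $[q,2q]$ and joins $\mathcal S$ with the one-node tree $\{v\}$.
For the other clients, process each $H_w$ from the leaves to $w$.
A node $v$ starts a pending cluster with tree $\{v\}$, holding $d(v)$ if $v$ is a client with $d(v)<q$ and nothing otherwise.
It absorbs the pending clusters of its children one at a time, along with the connecting edges.
Whenever the size is at least $q$, it is still below $2q$; the cluster then joins $\mathcal S$ and $v$ starts an empty one.
The cluster finally pending at $w$ is the remainder $R_w$, and $|R_w|<q$.
The trees of all clusters are edge-disjoint, so their total length is at most $M$.
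No client with $d(v)\le2q$ has been split.

\emph{Making room for the remainders.}
For all clusters, including remainders, let $x(S,w):=\sum_v d_S(v)\tilde x(v,w)/d(v)$.
This distributes each cluster over $F'$ and respects all capacities.
Charge a unit sent to $w'$ the price $c(S,w')$ if it belongs to $S\in\mathcal S$, and $c(w,w')$ if it belongs to $R_w$.
Every client $v$ of $R_w$ satisfies $c(w,w')\le c(v,w')+c(H_w)$, so the total price is at most
\[
\sum_{v,w}c(v,w)\tilde x(v,w)+qM=q\,(K/\varepsilon+M).
\]
For each $w\in F_1$ in turn, delete $R_w$ from $x$.
This frees $x(R_w,w')$ units at each $w'\ne w$.
Refill them with load taken from $w$, for as long as $w$ has any.
Moving a unit from $w$ to $w'$ raises its price by at most $c(w,w')$, which is what the deleted unit paid.
Thus neither the total price nor any load increases, and the load of $w$ drops by $|R_w|$ or to zero.
At the end, $x$ distributes only the clusters of $\mathcal S$, and
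\[
\ell(w):=\sum_{S\in\mathcal S}x(S,w)\le\max\{0,\,u(w)-|R_w|\},
\]
where $|R_w|:=0$ for $w\notin F_1$.

\emph{Assignment.}
At each $w\in F'$, lay intervals of lengths $x(S,w)/|S|$ end to end, in order of nonincreasing $|S|$.
Cut them into \emph{slots} of length $1$, the last possibly shorter.
Join $S$ to each slot of $w$ with which it has positive overlap by an edge of cost $c(S,w)$.
The overlaps sum to $1$ at each cluster and to at most $1$ at each slot.
Since $|S|\ge q$, this weighting costs at most $K/\varepsilon+M$.
By Fact~\ref{fact:transport}, the clusters can be matched to distinct slots at no greater cost.

The cluster matched to the first slot of $w$ has size at most $2q$.
The cluster matched to slot $j+1$ is no larger than any cluster overlapping the full slot $j$, so its size is at most their average size, weighted by overlap.
These averages sum to at most $\ell(w)$.
If $\ell(w)>0$, the load of $w$ including its remainder is therefore at most $2q+\ell(w)+|R_w|\le u(w)+2q$.
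If $\ell(w)=0$, then $w$ has no slots and its load is $|R_w|<q$.

Step~3 now gives tours that each carry at most $2q\le\bar u$ and have total length at most $2M+2(K/\varepsilon+M)=4M+2K/\varepsilon$.
Hence~\eqref{eq:cost} applies unchanged.
\end{proof}

\section{Conclusions and Outlook}\label{sec:conclusions}

The bifactor guarantee for CLR follows from cutting paths into equal pieces and solving one transportation problem.
The simplification concerns the worst-case proof.
The algorithm of Section~\ref{sec:algorithm} fills vehicles at most halfway, and we make no claim that it matches the experimental results of \citet{CDM}.
It would be interesting to know whether a similarly direct argument can give a small constant factor without any overload in the setting of \citet{ZX}.

\begin{thebibliography}{11}

\bibitem[Bansal et~al.(2012)]{BGG}
M.~Bansal, N.~Garg, and N.~Gupta.
\newblock A 5-approximation for capacitated facility location.
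\newblock In \emph{European Symposium on Algorithms}, pages 133--144. Springer, 2012.

\bibitem[Carrasco~Heine et~al.(2023)]{CDM}
F.~Carrasco~Heine, A.~Demleitner, and J.~Matuschke.
\newblock Bifactor approximation for location routing with vehicle and facility capacities.
\newblock \emph{European Journal of Operational Research}, 304(2):429--442, 2023. arXiv:2108.02480.

\bibitem[Haimovich and Rinnooy~Kan(1985)]{HR}
M.~Haimovich and A.~H.~G. Rinnooy~Kan.
\newblock Bounds and heuristics for capacitated routing problems.
\newblock \emph{Mathematics of Operations Research}, 10(4):527--542, 1985.

\bibitem[Harks et~al.(2013)]{HKM}
T.~Harks, F.~G. K{\"o}nig, and J.~Matuschke.
\newblock Approximation algorithms for capacitated location routing.
\newblock \emph{Transportation Science}, 47(1):3--22, 2013.

\bibitem[Lai et~al.(2023)]{LXXD}
X.~Lai, L.~Xu, Z.~Xu, and Y.~Du.
\newblock An approximation algorithm for $k$-depot split delivery vehicle routing problem.
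\newblock \emph{INFORMS Journal on Computing}, 35(5):1179--1194, 2023.

\bibitem[Ravi and Sinha(2006)]{RS}
R.~Ravi and A.~Sinha.
\newblock Approximation algorithms for problems combining facility location and network design.
\newblock \emph{Operations Research}, 54(1):73--81, 2006.

\bibitem[Schrijver(2003)]{Schrijver}
A.~Schrijver.
\newblock \emph{Combinatorial Optimization: Polyhedra and Efficiency}.
\newblock Springer, 2003.

\bibitem[Shmoys and Tardos(1993)]{ST}
D.~B. Shmoys and {\'E}.~Tardos.
\newblock An approximation algorithm for the generalized assignment problem.
\newblock \emph{Mathematical Programming}, 62:461--474, 1993.

\bibitem[Zhao and Xiao(2026)]{ZX}
J.~Zhao and M.~Xiao.
\newblock A constant-factor approximation for capacitated-cable facility location with hard facility capacities.
\newblock arXiv:2611.40341, 2026.

\bibitem[Zhao et~al.(2024)]{ZXW}
J.~Zhao, M.~Xiao, and S.~Wang.
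\newblock Improved approximation algorithms for capacitated location routing.
\newblock In \emph{Proceedings of IJCAI}, pages 6805--6813, 2024. Extended version: arXiv:2503.12502.

\bibitem[Zhao et~al.(2026)]{ZSX}
J.~Zhao, Y.~Su, and M.~Xiao.
\newblock Improved approximation algorithms for the multiple-depot split delivery vehicle routing problem.
\newblock arXiv:2601.01841, 2026.

\end{thebibliography}

\end{document}
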